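\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\St}{{\mathcal S}}
\newcommand{\indi}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\sc Proof:}}{\strut\hfill $\Box$\medskip}
\numberwithin{equation}{section}

\title{Harnack Inequality for Switching Jump Diffusions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns nonnegative harmonic functions of jump diffusions with
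state-dependent switching. The Harnack inequality of Chen, Chen, Tran, and Yin
is proved under its original hypotheses by applying Dynkin's formula to explicit
test functions, the main one being a Riesz potential. The proof is
self-contained. It needs no support theorem, Krylov type estimate, or Green
function bound.

\bigskip
\noindent{\bf Keywords.} jump diffusion, regime switching, Harnack inequality,
Riesz potential.

\bigskip
\noindent{\bf Mathematics Subject Classification.} 60J60, 60J76, 35B45, 45K05.

\bigskip
\noindent{\bf Brief Title.} A Short Proof of the Harnack Inequality
\end{abstract}

\section{Introduction}

Models in finance, control, and ecology often combine small fluctuations, sudden
shocks, and changes of environment. They lead to Markov processes
$(X_t,\Lambda_t)$ in which $X$ is a jump diffusion with coefficients selected by
a regime $\Lambda$, while the regime changes at rates that depend on $X$; see
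\cite{YZ10} for the case without jumps. The generator is a weakly coupled system
of integro-differential operators, and its Harnack inequality is a basic tool in
the study of recurrence and ergodicity \cite{CCTY19b}.

That inequality is due to Chen, Chen, Tran, and Yin
\cite[Theorem 4.7]{CCTY19}. It says that the values of a nonnegative bounded
harmonic function on a compact set are comparable, across all regimes. Their
proof rests on a quantitative support theorem and a Krylov--Safonov hitting
estimate, both taken from Foondun \cite{Foondun09}. To these it adds two-sided
exit time bounds, a L\'evy system, a comparison of exit distributions involving
all regimes, and the construction of a sequence of points along which the
function would blow up. Our purpose is to prove the same theorem directly from
the martingale problem.

For systems without jumps, Harnack inequalities were obtained by Chen and Zhao
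\cite{CZ97} and by Arapostathis, Ghosh, and Marcus \cite{AGM99}. With jumps,
Chen and Meng \cite{CM24} proved scale-invariant inequalities by means of
two-sided Green function estimates, assuming H\"older continuous diffusion
coefficients and further bounds on the jump kernel. Very recently, in
\cite{CM26}, they treated a single operator with measurable coefficients. They
report an error in the proof of the support theorem of \cite{Foondun09}, and they
establish a support theorem, a Krylov estimate, and hitting estimates afresh,
using a stochastic differential equation for the process and the parabolic
Aleksandrov--Bakelman--Pucci estimate.

We avoid all of these tools by exploiting the continuity of the diffusion matrix,
which is assumed in \cite{CCTY19}. Near a given point, and after a linear change
of variables, the kernel $|x|^{-(d-1/2)}$ is strictly subharmonic off its pole in
spite of the drift, the jumps, and the switching. It is also locally integrable.
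Integrating it over a compact set $F$ gives a bounded test function, from which
we read off both an exit time bound and a lower bound for the probability of
hitting $F$. The latter is linear in the measure of $F$, so it yields a weak
Harnack inequality at once. We always stop the process at its first switch, and
irreducibility enters only in the last step.

The use of such potentials is Landis' method for differential equations of Cordes
type \cite{Landis68,Landis98}. Abedin and Tralli \cite{AT19} used it with frozen
continuous coefficients for Kolmogorov operators. Splitting the exit
distribution with the help of a set where the function is small follows Bass and
Levin \cite{BL02}, as does \cite{CCTY19}. Controlling the non-local tail with a
bump function, and weighting by the distance to the boundary, are familiar
analytic devices; see \cite{DKP14} and \cite[Section 10]{CS09}. What we add is
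the observation that Landis' barrier withstands an arbitrary dominated L\'evy
kernel (Lemma \ref{L:kernel}), and the resulting short route to the inequality
for the system.

Section \ref{sec:formulation} gives the setting and the form of Dynkin's formula
that we need. Section \ref{sec:test} contains two estimates obtained from test
functions. The Harnack inequality, Theorem \ref{T:harnack}, is proved in Section
\ref{sec:harnack}, and Section \ref{sec:remarks} comments on the scope of the
argument.

\section{Formulation}\label{sec:formulation}

Let $d\ge1$ and $\M=\{1,\dots,m\}$. We view $\St=\R^d\times\M$ as $m$ copies of
$\R^d$ at distance one from each other; derivatives are taken in the first
variable. Open balls in $\R^d$ are written $B(x,r)$, and $|F|$ is the Lebesgue
measure of $F$. Consider
\begin{equation}\label{E:G}
\G g(x,i)=\LL_i g(x,i)+\sum_{j\in\M}q_{ij}(x)g(x,j),
\end{equation}
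where $q_{ij}\ge0$ for $i\ne j$, $\sum_j q_{ij}\le0$, and
\begin{align*}
\LL_i g(x,i)={}&\sum_{k,l=1}^d a_{kl}(x,i)\,\partial_k\partial_l g(x,i)
 +b(x,i)\cdot\nabla g(x,i)\\
&+\int_{\R^d}\big(g(x+z,i)-g(x,i)-\nabla g(x,i)\cdot z\,\indi_{\{|z|<1\}}\big)
 \pi_i(x,dz).
\end{align*}
The hypotheses are those of \cite{CCTY19}.
\begin{itemize}
\item[(A1)] $a=\sigma\sigma'$, where $\sigma$ is bounded and continuous. The drift
$b$ is bounded and continuous, and the $q_{ij}$ are bounded Borel functions.
\item[(A2)] For some $\kappa_0\in(0,1]$, all eigenvalues of all the matrices
$a(x,i)$ lie in $[\kappa_0,\kappa_0^{-1}]$.
\item[(A3)] The kernels $\pi_i(x,dz)$ are dominated by one $\sigma$-finite measure
$\Pi$ with $\int(1\wedge|z|^2)\,\Pi(dz)<\infty$.
\item[(A4)] $\pi_i(x,dz)=\widetilde\pi_i(x,z)\,dz$, and there are
$\kappa_2,\beta>0$ such that
\[
\widetilde\pi_i(w,z-w)\le\kappa_2\,\rho^{-\beta}\,\widetilde\pi_i(y,z-y)
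\]
whenever $i\in\M$, $x\in\R^d$, $0<\rho\le1$, $w,y\in B(x,\rho/2)$, and
$z\notin B(x,\rho)$.
\end{itemize}

Let $Y=(X,\Lambda)$, with laws $\P_{x,i}$, be the switching jump diffusion
generated by $\G$ and started at $(x,i)$. If it is killed, it goes to an isolated
cemetery point, at which all functions are zero. The filtration is augmented in
the usual way. We use only two facts, both part of the definition of $Y$: its
paths are right continuous, and
\begin{equation}\label{E:mart}
g(Y_t)-\int_0^t\G g(Y_s)\,ds\quad\hbox{is a $\P_{x,i}$-martingale for every }
g\in C_b^2(\St).
\end{equation}
For an open set $V\subset\St$, put $\tau_V=\inf\{t\ge0:Y_t\notin V\}$.

\begin{definition}{\rm
Let $D\subset\R^d$ be open. A bounded Borel function $f$ on $\St$ is
{\it $\G$-harmonic} in $D\times\M$ if $f(x,i)=\E_{x,i}f(Y_{\tau_V})$ for every
relatively compact open subset $V$ of $D\times\M$ and every $(x,i)\in V$. The
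operator $\G$ is {\it strictly irreducible} on $D$ if there is $q_0>0$ such that
$q_{ij}\ge q_0$ on $D$ for all $i\ne j$.
}\end{definition}

For $(x,i)\notin V$ we have $\tau_V=0$, so the mean value identity holds there
too. Formula \eqref{E:G} makes sense for every bounded Borel $g$ that is $C^2$
near $(x,i)$. If $g$ vanishes near $(x,i)$, it reduces to
\begin{equation}\label{E:far}
\G g(x,i)=\int_{\R^d}g(x+z,i)\,\pi_i(x,dz)+\sum_{j\ne i}q_{ij}(x)g(x,j).
\end{equation}

\begin{lemma}\label{L:dynkin}
Assume {\rm(A1)--(A3)}. Let $V\subset\St$ be bounded and open, let $(x,i)\in\St$,
and write $\E=\E_{x,i}$.
\begin{itemize}
\item[\rm(a)] If $g$ is bounded, Borel, and $C^2$ near $\overline V$, then for
every $t>0$,
\begin{equation}\label{E:dynkin}
\E g(Y_{t\wedge\tau_V})=g(x,i)+\E\int_0^{t\wedge\tau_V}\G g(Y_s)\,ds .
\end{equation}
If $\E\tau_V<\infty$, this also holds for $t=\infty$.
\item[\rm(b)] Let $g$ be as in {\rm(a)}, or else continuous on $\St$, zero at
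infinity, and $C^2$ in $V$. If $\G g\ge\gamma$ on $V$ for a constant $\gamma>0$,
then $\E\tau_V<\infty$ and
\[
g(x,i)+\gamma\,\E\tau_V\le\E g(Y_{\tau_V}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may suppose $(x,i)\in V$.

(a) For $g\in C_b^2$, apply optional stopping to \eqref{E:mart}. In general,
subtract from $g$ its product with a smooth cutoff function equal to $1$ near
$\overline V$. This reduces the claim to functions vanishing outside an open set
$O$ at positive distance from $V$. For these, by \eqref{E:far} and (A3), each side
of \eqref{E:dynkin} is the integral of $g$ against a finite measure on $O$. The
two measures agree on $C_c^2(O)$, so they are equal. Dominated convergence gives
the case $t=\infty$.

(b) For $g$ as in (a), \eqref{E:dynkin} gives
$\gamma\,\E(t\wedge\tau_V)\le2\|g\|_\infty$, and we let $t\to\infty$. In the other
case, take open sets $V_n\uparrow V$ with $\overline V_n\subset V$, and put
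$\tau_n=\tau_{V_n}$ and $\tau=\lim_n\tau_n\le\tau_V$. By the first case,
\begin{equation}\label{E:n}
g(x,i)+\gamma\,\E\tau_n\le\E g(Y_{\tau_n}),
\end{equation}
so $\E\tau<\infty$. For $\varphi\in C_c^2(\St)$, optional stopping gives
\[
|\E\varphi(Y_\tau)-\E\varphi(Y_{\tau_n})|
\le\|\G\varphi\|_\infty\,\E(\tau-\tau_n)\to0 .
\]
If the support of $\varphi$ lies in $V$, then $\varphi(Y_{\tau_n})=0$ for large
$n$, so $\E\varphi(Y_\tau)=0$. Hence $Y_\tau\notin V$ a.s., that is,
$\tau=\tau_V$. Since $g$ is a uniform limit of functions in $C_c^2(\St)$, we also
get $\E g(Y_{\tau_n})\to\E g(Y_{\tau_V})$. Now let $n\to\infty$ in \eqref{E:n}.
\end{proof}

Below, $C_1,C_2,\dots$ are positive constants that keep their values, whereas
$c_1,c_2,\dots$ are local to a proof. Unless stated otherwise, they depend only on
$\G$, the domain $D$, and a fixed base point $x_0$.

\section{Test Functions}\label{sec:test}

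Only (A1)--(A3) are assumed in this section. Fix $x_0\in\R^d$ and put
\[
\nu=d-\tfrac12,\qquad \la=1+4/\kappa_0,\qquad
\phi_i(w)=|a(x_0,i)^{-1/2}w|^{-\nu},
\]
with $\phi_i(0)=+\infty$. The exponent is chosen so that $\nu>0$ and
$d-2<\nu<d$. By (A2),
\begin{equation}\label{E:phi}
\kappa_0^{\nu/2}|w|^{-\nu}\le\phi_i(w)\le\kappa_0^{-\nu/2}|w|^{-\nu}.
\end{equation}

\begin{lemma}\label{L:kernel}
There are $R_0\in(0,1/2]$ and $C_1>0$ such that, for all $i\in\M$ and all distinct
$x,y\in B(x_0,R_0)$,
\[
(\LL_i+q_{ii})\big[\phi_i(\cdot-y)\big](x)\ge C_1|x-y|^{-\nu-2}.
\]
The left side is allowed to be $+\infty$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_i$ and $w=x-y$, so that $0<|w|\le1$. By homogeneity,
$|\nabla^k\phi(w)|\le c_1|w|^{-\nu-k}$ for $k=0,1,2$. Since
$\Delta|w|^{-\nu}=\nu(\nu+2-d)|w|^{-\nu-2}$, a linear change of variables gives
\[
\sum_{k,l}a_{kl}(x_0,i)\,\partial_k\partial_l\phi(w)
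=\tfrac32\nu\,|a(x_0,i)^{-1/2}w|^{-\nu-2}\ge c_2|w|^{-\nu-2}.
\]
For the jump part, we claim that
\begin{equation}\label{E:jump}
\phi(w+z)-\phi(w)-\nabla\phi(w)\cdot z\,\indi_{\{|z|<1\}}
\ge-c_3|w|^{-\nu-2}\big(|z|^2\wedge|w|\big).
\end{equation}
If $|z|\le|w|/2$, this is Taylor's formula, because $|z|^2\le|w|$. If
$|z|>|w|/2$, discard the nonnegative term $\phi(w+z)$. What remains is at least
\[
-c_1|w|^{-\nu-2}\big(|w|^2+|w||z|\indi_{\{|z|<1\}}\big),
\]
and the expression in parentheses is bounded both by $6|z|^2$ and by $2|w|$. This
proves \eqref{E:jump}. Adding the drift and the term $q_{ii}\phi$, we find that
the left side in the lemma is at least
\[
|w|^{-\nu-2}\Big(c_2-c_4\Big[|a(x,i)-a(x_0,i)|+|w|
+\int_{\R^d}\big(|z|^2\wedge|w|\big)\Pi(dz)\Big]\Big).
\]
By the continuity of $a$ and dominated convergence, the square bracket tends to
$0$ as $R_0\to0$, uniformly in $x$, $y$, and $i$.
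\end{proof}

\begin{proposition}\label{P:hit}
Let $B(x_1,\la r)\subset B(x_0,R_0)$, let $F\subset B(x_1,r)$ be compact with
$|F|>0$, and let $V=(B(x_1,\la r)\setminus F)\times\{i\}$. Then for every
$x\in B(x_1,r)$,
\begin{equation}\label{E:hit}
\P_{x,i}\big(Y_{\tau_V}\in F\times\{i\}\big)
\ge C_2\,\frac{|F|}{r^d}\Big(1+\frac{\E_{x,i}\tau_V}{r^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
u(w,i)=\int_F\phi_i(w-y)\,dy,\qquad u(w,j)=0\quad\hbox{for }j\ne i .
\]
As $\phi_i$ is locally integrable, $u$ is continuous. It vanishes at infinity and
is smooth off $F\times\{i\}$. Splitting the integral at $|w-y|=r$ shows that
$0\le u\le c_1r^{d-\nu}$. Put $\theta=\kappa_0^{\nu/2}r^{-\nu}|F|$. By
\eqref{E:phi} and the choice of $\la$,
\[
u(x,i)\ge2^{-\nu}\theta,\qquad
u\le4^{-\nu}\theta\quad\hbox{outside }B(x_1,\la r)\times\{i\}.
\]
Integrating Lemma \ref{L:kernel} over $y\in F$ gives $\G u\ge c_2r^{-2}\theta$ on
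$V$; the lower bound \eqref{E:jump} justifies the exchange of integrals. Let $p$
be the probability in \eqref{E:hit}. Lemma \ref{L:dynkin}(b) yields
\[
2^{-\nu}\theta+c_2r^{-2}\theta\,\E_{x,i}\tau_V
\le\E_{x,i}u(Y_{\tau_V})\le c_1r^{d-\nu}p+4^{-\nu}\theta .
\]
Since $2^{-\nu}>4^{-\nu}$, this is \eqref{E:hit}.
\end{proof}

The next estimate will serve twice, first for long jumps and then for switches.

\begin{proposition}\label{P:jump}
Let $f\ge0$ on $\St$ be $\G$-harmonic in $D\times\M$, and let
$\overline{B(y,r)}\subset D$ with $r\le1$. If $h$ is Borel, $0\le h\le f$, and $h$
vanishes near $\overline{B(y,r)}\times\{j\}$, then
\[
\inf_{w\in B(y,r)}\G h(w,j)\le C_3\,r^{-2}f(y,j).
\]
\end{proposition}

\begin{proof}
Call the infimum $\gamma$; we may suppose $\gamma>0$. Let $V=B(y,r)\times\{j\}$.
Fix $\chi\in C_c^\infty(B(0,1))$ with $\chi(0)=1$, and put
$\psi(w,k)=\chi((w-y)/r)\indi_{\{k=j\}}$. By (A1) and (A3),
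$|\G\psi|\le c_1r^{-2}$. Thus $g=h+\gamma r^2\psi/(2c_1)$ satisfies
$\G g\ge\gamma/2$ on $V$, and $g=h\le f$ outside $V$. By Lemma
\ref{L:dynkin}(b),
\[
\frac{\gamma r^2}{2c_1}=g(y,j)\le\E_{y,j}g(Y_{\tau_V})
\le\E_{y,j}f(Y_{\tau_V})=f(y,j).
\]
\end{proof}

\section{Harnack Inequality}\label{sec:harnack}

Let $D\subset\R^d$ be open and $x_0\in D$. Decrease the radius $R_0$ of Lemma
\ref{L:kernel} so that $\overline{B(x_0,R_0)}\subset D$, and set $R=R_0/\la$ and
$B=B(x_0,R)$. We begin with a bound that requires no irreducibility.

\begin{proposition}\label{P:local}
Assume {\rm(A1)--(A4)}. If $f\ge0$ on $\St$ is bounded and $\G$-harmonic in
$D\times\M$, then
\[
\sup_{B(x_0,R/2)\times\M}f\le C_4\max_{i\in\M}\,\inf_{B}f(\cdot,i).
\]
\end{proposition}

\begin{proof}
Fix any $\mu>\max_i\inf_Bf(\cdot,i)$. It suffices to bound the left side by
$C_4\mu$.

\medskip\noindent
(a) We first show that for all $i\in\M$ and $t>0$,
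\begin{equation}\label{E:weak}
\big|\{w\in B:f(w,i)>t\}\big|\le c_1\mu/t .
\end{equation}
Choose $y\in B$ with $f(y,i)<\mu$. If $F$ is a compact subset of the set in
\eqref{E:weak} and $|F|>0$, then Proposition \ref{P:hit} with $x_1=x_0$ and $r=R$
gives
\[
\mu>f(y,i)=\E_{y,i}f(Y_{\tau_V})\ge t\,C_2R^{-d}|F|.
\]
Taking the supremum over $F$ proves \eqref{E:weak}.

\medskip\noindent
(b) Put $N=d+\beta$. We claim that there are $c_2\in(0,1)$ and $c_3>0$ such that,
whenever $B(x,\rho)\subset B$ and $i\in\M$,
\begin{equation}\label{E:step}
f(x,i)\le(1-c_2)\sup_{B(x,\rho)\times\M}f+c_3\,\rho^{-N}\mu .
\end{equation}
Let $r=\rho/(2\la)$. By \eqref{E:weak} with $t=3c_1\mu/|B(x,r)|$, there is a
compact set $F\subset B(x,r)$ with
\[
|F|\ge\tfrac12|B(x,r)|\qquad\hbox{and}\qquad
f(\cdot,i)\le c_4\,\rho^{-d}\mu\quad\hbox{on }F.
\]
Let $V=(B(x,\rho/2)\setminus F)\times\{i\}$. Proposition \ref{P:hit} with $x_1=x$
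gives both
\[
\P_{x,i}\big(Y_{\tau_V}\in F\times\{i\}\big)\ge c_2
\qquad\hbox{and}\qquad \E_{x,i}\tau_V\le c_5r^2,
\]
the second because a probability is at most $1$. Put
$h=f\,\indi_{B(x,\rho)^c\times\M}$. The exit point $Y_{\tau_V}$ lies in
$F\times\{i\}$, or elsewhere in $B(x,\rho)\times\M$, or outside
$B(x,\rho)\times\M$. Hence
\begin{equation}\label{E:split}
f(x,i)=\E_{x,i}f(Y_{\tau_V})\le c_4\,\rho^{-d}\mu
+(1-c_2)\sup_{B(x,\rho)\times\M}f+\E_{x,i}h(Y_{\tau_V}).
\end{equation}
To estimate the last term, note that by \eqref{E:far},
\[
\G h(w,i)=\int_{B(x,\rho)^c}f(z,i)\,\widetilde\pi_i(w,z-w)\,dz
\quad\hbox{for }w\in B(x,\rho/2).
\]
Pick $y\in F$, so that $B(y,r)\subset B(x,\rho/2)$. By (A4) and Proposition
\ref{P:jump},
\begin{equation}\label{E:tail}
\sup_{B(x,\rho/2)}\G h(\cdot,i)\le\kappa_2\rho^{-\beta}\inf_{B(y,r)}\G h(\cdot,i)
\le\kappa_2\rho^{-\beta}C_3r^{-2}f(y,i)\le c_6r^{-2}\rho^{-N}\mu .
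\end{equation}
Since $h(x,i)=0$, Lemma \ref{L:dynkin}(a) now gives
$\E_{x,i}h(Y_{\tau_V})\le c_5c_6\rho^{-N}\mu$. As $\rho\le1$, \eqref{E:step}
follows from \eqref{E:split}.

\medskip\noindent
(c) Let $\delta(x)=R-|x-x_0|$ and $S=\sup_{(x,i)\in B\times\M}\delta(x)^Nf(x,i)$,
which is finite because $f$ is bounded. Choose $\e\in(0,1)$ so small that
$\eta:=(1-c_2)(1-\e)^{-N}<1$. For $x\in B$, apply \eqref{E:step} with
$\rho=\e\delta(x)$. On $B(x,\rho)$ we have $\delta\ge(1-\e)\delta(x)$, so
\[
\delta(x)^Nf(x,i)\le\eta S+c_3\e^{-N}\mu .
\]
Taking the supremum gives $S\le c_3\e^{-N}\mu/(1-\eta)$. Since $\delta\ge R/2$ on
$B(x_0,R/2)$, the proposition follows.
\end{proof}

\begin{theorem}\label{T:harnack}
Assume {\rm(A1)--(A4)}. Let $D\subset\R^d$ be bounded, open, and connected, let
$\K\subset D$ be compact, and let $\G$ be strictly irreducible on $D$. There is a
constant $C_5$, depending only on $D$, $\K$, and $\G$, such that every nonnegative
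bounded function $f$ on $\R^d\times\M$ that is $\G$-harmonic in $D\times\M$
satisfies
\begin{equation}\label{E:harnack}
f(x,i)\le C_5\,f(y,j)\qquad\hbox{for all }x,y\in\K\hbox{ and }i,j\in\M .
\end{equation}
\end{theorem}

\begin{proof}
Fix $x_0\in D$, with $R$ and $B$ as above. Let $k\in\M$ maximize
$\inf_Bf(\cdot,k)$, and call the maximum $\mu$. Let $y\in B(x_0,R/2)$. Clearly
$\mu\le f(y,k)$. For $j\ne k$, take $h=\mu\indi_{B\times\{k\}}\le f$. By
\eqref{E:far}, $\G h(\cdot,j)=\mu q_{jk}\ge\mu q_0$ on $B(y,R/2)$, so Proposition
\ref{P:jump} gives
\[
\mu q_0\le4C_3R^{-2}f(y,j).
\]
Together with Proposition \ref{P:local}, these two bounds on $\mu$ prove
\eqref{E:harnack} with $B(x_0,R/2)$ in place of $\K$.

Thus $D$ is covered by balls, chosen independently of $f$, on each of which the
inequality holds. Finitely many of them cover $\K$. Since $D$ is connected, any
two of these are linked by a finite chain of such balls in which consecutive
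members intersect. Multiplying the constants along the chains proves
\eqref{E:harnack}.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

Condition (A4) was used only in \eqref{E:tail}, and strict irreducibility only in
the proof of Theorem \ref{T:harnack}. Since
$\max_i\inf_Bf(\cdot,i)\le\inf_B\max_if(\cdot,i)$, Proposition \ref{P:local} and
the same chaining show that the function $x\mapsto\max_if(x,i)$ satisfies the
Harnack inequality on $\K$ with no irreducibility at all. The continuity of $b$,
the strong Markov property, and uniqueness for the martingale problem were never
used.

The continuity of $a$, on the other hand, is essential to Lemma \ref{L:kernel}.
Our constant depends on its modulus of continuity, as the theorem of
\cite{CCTY19} permits. For estimates that are uniform over measurable diffusion
matrices, one still needs the Krylov--Safonov method, as in \cite{CM26}. The
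maximum principles in \cite[Section 3]{CCTY19} are separate results, under weaker
hypotheses, and are neither used nor reproved here.

\end{document}
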